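\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\dcm}{d_{\CM}}
\newcommand{\Lap}{\mathcal L}
\newcommand{\E}{\mathbb E}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\title[Sharp asymptotics for degrees of Stirling remainders]{Sharp bounds and uniform asymptotics for the completely monotonic degrees of Stirling remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33B15, 26A48; Secondary 26A33, 11J71}
\keywords{Completely monotonic degree, Stirling remainder, polygamma function, fractional derivative, Hardy--Littlewood function}

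\begin{document}
\begin{abstract}
Let $R_n$ be the signed remainder of Stirling's series after $n$ Bernoulli terms.
Write the real completely monotonic degree of $(-1)^mR_n^{(m)}$ as $p-1+\delta_{n,m}$, where $p=2n+m-1$.
Krasniqi recently proved that $1/(2p+1)<\delta_{n,m}<1$ for $n\ge2$.
We prove that $\delta_{n,m}\ge\kappa/(p+8)$ for $p\ge3$, with an explicit constant $\kappa\approx8.0976$ that is best possible.
We then give an asymptotic formula for $\delta_{n,m}$ as $p\to\infty$, with no restriction on the relative size of $n\ge1$ and $m\ge0$.
It shows that $p\,\delta_{n,m}\to\kappa$ exactly when $p=o(4^n)$, and that beyond this range the leading constant jumps whenever $p^{1/(2n)}$ crosses a prime power.
For fixed $n\ge1$, the excess equals $(\log m\log\log m)^{-2n}$ up to a bounded power of $\log\log\log m$.
For $n=0$ it has a positive limit.
\end{abstract}
\maketitle

\section{Introduction and main results}

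The completely monotonic degrees of Stirling remainders exceed their conjectured integer values by a small fractional amount.
We determine this excess asymptotically, for all truncation orders $n\ge1$ and all derivative orders at once.
For moderate derivative orders it is governed by a single kernel.
For very high derivative orders it is governed by the divisibility properties of integers.

\subsection{Notation and setting}

Let $\CM$ be the class of smooth functions $f$ on $(0,\infty)$ with $(-1)^jf^{(j)}\ge0$ for all $j\ge0$.
Following Guo and Qi \cite{GQ}, the degree of a function $f\in\CM$ that vanishes at infinity is
\[
\dcm(f)=\sup\{\rho\ge0:x^\rho f(x)\in\CM\}.
\]
For integers $n,m\ge0$, put
\[
R_n(x)=(-1)^n\biggl[\log\Gamma(x)-\Bigl(x-\frac12\Bigr)\log x+x-\frac12\log(2\pi)
-\sum_{k=1}^n\frac{B_{2k}}{2k(2k-1)x^{2k-1}}\biggr],
\]
where $B_{2k}$ are the Bernoulli numbers, and
\[
f_{n,m}=(-1)^mR_n^{(m)},\qquad p=2n+m-1,\qquad
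\delta_{n,m}=\dcm(f_{n,m})-(p-1).
\]
We assume $p\ge3$ throughout. This includes every pair with $n\ge2$.

For a positive integer $a$, let
\[
J(a)=\int_0^{2\pi a}\frac{1-\cos u}{u}\,du=\log a+O(1),
\qquad J=J(1),\qquad \kappa=\frac{2\pi^2}{J}.
\]
Let $M(y)$ be the least common multiple of the positive integers not exceeding $y$.
The prime number theorem gives $\log M(y)\sim y$.
We write $\log_j$ for the $j$-fold iterated logarithm, and $X\ll Y$ for $X=O(Y)$.

\subsection{Conjectures and prior results}

Alzer \cite{Alzer} proved that $R_n\in\CM$, and Koumandos and Pedersen \cite{KP} proved that its degree is at least $n$.
The conjectures of Qi and Liu \cite{QL}, in the form given by Mahmoud and Qi \cite{MQ}, predicted that $\delta_{n,m}=0$ for $n\ge2$.
Integer bounds for particular families appear in \cite{MQ} and in a preprint of Bouali \cite{Bouali}.

Krasniqi \cite[Theorem~1.1]{Kr} disproved the prediction by showing that
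\begin{equation}\label{eq:old}
\frac1{2p+1}<\beta_p\le\delta_{n,m}<1\qquad(n\ge2,\ m\ge0),
\end{equation}
where $\beta_p$ is defined through an inverse function and $p\beta_p\to3/\pi$.
He also proved \cite[Theorem~1.3]{Kr} that
\[
\limsup_{n\to\infty}\,(2n-1)\sup_{m\ge0}\delta_{n,m}\le\kappa .
\]
The constants $3/\pi$ and $\kappa$ differ by a factor greater than $8$.
In \cite[Section~6]{Kr} he asks whether $(2n-1)\delta_{n,m}$ converges for fixed $m$, what the optimal uniform constants are, and what happens as $m\to\infty$ with $n$ fixed.

In a recent preprint, Qi \cite[Theorem~1.7(8)]{Qi} obtains integer bounds that also cover the first two remainders: $0\le\delta_{n,m}\le1$ for $n\ge1$, and $0\le\delta_{0,m}\le2$.
His upper bounds are strict when $n\ge2$ or $m\ge3$.

\subsection{Main results and answers to the questions}

The first theorem replaces the lower bound in \eqref{eq:old} by one with the optimal constant.

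\begin{theorem}\label{thm:explicit}
For all $n,m\ge0$ with $p\ge3$,
\begin{equation}\label{eq:explicit}
\delta_{n,m}\ge\frac{\kappa}{p+8}.
\end{equation}
Moreover, there is a function $\mathcal A(z)=\kappa z+O(z^2)$, analytic at $z=0$, such that
\begin{equation}\label{eq:series}
0\le\delta_{n,m}-\mathcal A(1/p)<10\cdot4^{-n}
\end{equation}
for all sufficiently large $n$ and every $m\ge0$.
In particular, $(2n-1)\delta_{n,m}\to\kappa$ for each fixed $m$, and the numerator in \eqref{eq:explicit} cannot be increased.
\end{theorem}

For example, \eqref{eq:explicit} gives
\[
\dcm(R_2)>2.735,\qquad \dcm(-R_2')>3.673,\qquad \dcm(R_2'')>4.62 .
\]
The first two values also exceed the bounds $2.728\ldots$ and $3.572\ldots$ obtained by separate arguments in \cite[Theorem~1.2]{Kr}.

The error in \eqref{eq:series} overtakes the main term when $m$ is exponentially large in $n$.
To cover the whole range, define for $n\ge1$ and real $\xi$
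\[
G_n(\xi)=\sum_{k=1}^\infty\frac{1-\cos(2\pi\xi/k)}{k^{2n}},\qquad
N(\xi)=2\pi^2\zeta(2n+2)\frac{\xi^2}{p}+G_n(\xi),
\]
and
\begin{equation}\label{eq:Delta}
\Delta_{n,m}=\min_{a\in\mathbb Z_{\ge1}}\frac{N(a)}{\zeta(2n)J(a)}.
\end{equation}

\begin{theorem}\label{thm:uniform}
As $p\to\infty$, uniformly in $n\ge1$ and $m\ge0$,
\[
\delta_{n,m}=(1+o(1))\,\Delta_{n,m}.
\]
\end{theorem}

The series $G_n(a)$ is small when $a/k$ is close to an integer for all small $k$.
Estimating how small it can be answers the question about fixed $n$.

\begin{theorem}\label{thm:fixed}
For each $n$, the excess $\delta_{n,m}$ is nonincreasing in $m$.
For fixed $n\ge1$ and large $m$,
\begin{equation}\label{eq:fixed}
\frac{\log m\,\log_2m}{(\log_4m)^2}\ll\delta_{n,m}^{-1/(2n)}
\ll\log m\,\log_2m\,\log_3m\,(\log_4m)^2,
\end{equation}
with constants depending on $n$. In particular,
\[
\delta_{n,m}=(\log m)^{-2n}(\log\log m)^{-2n+o(1)}.
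\]
For $n=0$, one has instead $1/5\le\lim_{m\to\infty}\delta_{0,m}<1$.
\end{theorem}

The transition between the two regimes is as follows.

\begin{corollary}\label{cor:regimes}
Let $p\to\infty$ along any sequence of pairs $(n,m)$ with $n\ge1$.
\begin{enumerate}
\item[(a)] One has $p\,\delta_{n,m}\to\kappa$ if and only if $p/4^n\to0$.
\item[(b)] If $p^{1/(2n)}\to\tau\in(1,\infty)$ and $\tau$ is not a prime power, then
\[
p\,\delta_{n,m}\longrightarrow\frac{2\pi^2M(\tau)^2}{J(M(\tau))}.
\]
\item[(c)] In all cases, $\log(1/\delta_{n,m})\sim\min\{\log p,\ 2n\log\log p\}$.
\end{enumerate}
\end{corollary}

\subsection{Contribution and proof strategy}

We take from \cite{Kr} the kernel $h_p$ and the criterion that reduces the degree to the sign of a fractional derivative.
The idea of testing this sign near the first positive zero of $1-\cos u$, which produces $\kappa$ as an upper bound, is also from \cite{Kr}.
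Averaging trigonometric series against a gamma distribution appears in the work of Alzer, Berg and Koumandos \cite{ABK}, and Qi \cite{Qi} uses gamma mixtures for the present remainders.
The strict upper bound for $n=0$ in Theorem~\ref{thm:fixed} is Bouali's deduction \cite[Proposition~1.2]{Bouali} from \cite{ABK}.

The new analytic step is to split the fractional derivative of $h_p$ exactly into a monotone term and an elementary damped oscillation.
This controls the sign at every point, and shows that all the zeros $2\pi a$ of $1-\cos u$ compete to determine the degree.
The arithmetic step estimates $G_n(a)$.
The lower bound uses a descent on pairs of integers with small greatest common divisor.
The upper bound combines Fej\'er's kernel with a splitting of the denominators according to a large prime power factor.
A similar splitting was used by Bleicher and Erd\H{o}s \cite{BE} to count sums of unit fractions.

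Section~2 contains the criterion and the decomposition.
Sections~3, 4 and~5 prove Theorems~\ref{thm:explicit}, \ref{thm:uniform} and~\ref{thm:fixed}, respectively, and Section~5 ends with the proof of the corollary.
Section~6 describes what remains open.

\section{The Laplace density and its kernel}

\subsection{The sign criterion}

For $s>0$ we always write $\theta=\arctan s$. Put
\[
h_p(s)=1-\operatorname{Re}(1-is)^{-p},\qquad H(s)=\sum_{k=1}^\infty k^{-2n}h_p(s/k).
\]
For $0\le\alpha<1$, put
\begin{equation}\label{eq:phi}
\varphi_\alpha(s)=\int_0^1(1-v)^{-\alpha}\,s\,h_p'(sv)\,dv,\qquad
P_\alpha(s)=\sum_{k=1}^\infty k^{-2n}\varphi_\alpha(s/k).
\end{equation}
Thus $\varphi_0=h_p>0$ and $P_0=H$. We have
\[
h_p'(s)=p\operatorname{Im}(1-is)^{-p-1}=p\cos^{p+1}\theta\,\sin((p+1)\theta),
\]
so $|h_p'(s)|\le\min\{p,p(p+1)s\}$.
The series therefore converge even for $n=0$, and $H'$ grows at most linearly.
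Since $2(p+1)/p<\pi$, we also get
\begin{equation}\label{eq:easy}
|\varphi_\alpha(s)|\le\frac{ps}{1-\alpha},\qquad\qquad
\varphi_\alpha(s)\ge0\quad\text{if }p\theta\le2 .
\end{equation}

For $n\ge2$, the first assertion below is \cite[Proposition~3.2]{Kr}.
We include the proof because we also need $n=0,1$.

\begin{proposition}\label{prop:criterion}
For $0\le\alpha<1$, one has $\delta_{n,m}\ge\alpha$ if and only if $P_\alpha\ge0$ on $(0,\infty)$.
One has $\delta_{n,m}\ge1$ if and only if $H'\ge0$.
Moreover, $0\le\delta_{n,m+1}\le\delta_{n,m}$.
\end{proposition}

\begin{proof}
Let $\Lap$ denote the Laplace transform.
Binet's formula and the partial fractions of $\coth$ give (see \cite{KP} or \cite[Lemma~3.1]{Kr})
\[
f_{n,m}=\Lap g,\qquad
g(t)=2\sum_{k=1}^\infty\frac{t^{p+1}}{(2\pi k)^{2n}(t^2+4\pi^2k^2)}.
\]
The series converges locally uniformly for $|\operatorname{Im}t|<2\pi$, and $g$ vanishes to order $p+1$ at zero.
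Comparison of Taylor series shows that the derivative of order $p-1$ of $s^{p+1}/(1+s^2)$ is $(p-1)!\,h_p(s)$.
Hence $g^{(p)}(t)=cH'(t/2\pi)$ with $c>0$, and integration by parts gives $x^pf_{n,m}=\Lap g^{(p)}$.

Multiply this identity by $x^{\alpha-1}=\Lap[t^{-\alpha}]/\Gamma(1-\alpha)$.
By the convolution theorem, $x^{p-1+\alpha}f_{n,m}$ is the Laplace transform of a positive multiple of the continuous function $t^{-\alpha}P_\alpha(t/2\pi)$.
The set of $\rho\ge0$ with $x^\rho f_{n,m}\in\CM$ is closed, and it is downward closed because $x^{-\varepsilon}\in\CM$.
Both equivalences now follow from Bernstein's theorem and the uniqueness of Laplace transforms.

The case $\alpha=0$ shows that the excess is nonnegative.
Finally, the identity
\[
x^\rho f_{n,m}(x)=\int_1^\infty(xu)^{\rho+1}f_{n,m+1}(xu)\,u^{-\rho-1}\,du
\]
shows that $x^\rho f_{n,m}\in\CM$ whenever $x^{\rho+1}f_{n,m+1}\in\CM$.
\end{proof}

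\subsection{An exact decomposition}

Let $T_c$ be a random variable with density $t^{c-1}e^{-t}/\Gamma(c)$ on $(0,\infty)$.
These variables increase stochastically with $c$.
For $0<\alpha<1$ and $u>0$, put
\[
q=p+\alpha,\qquad u_0=2\pi-\frac{\pi\alpha}2,\qquad
C_{p,\alpha}=\frac{\Gamma(1-\alpha)\Gamma(q)}{\Gamma(p)},
\]
\[
b(u)=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^\infty\frac{r^{\alpha-1}e^{-ur}}{1+r^2}\,dr,
\qquad
V(u)=\Gamma(1-\alpha)u^\alpha b(u)=\E\frac{u^2}{u^2+T_\alpha^2}.
\]
The function $b$ is the Laplace transform of a positive function, so it is logarithmically convex.
The function $V$ is increasing, and
\begin{equation}\label{eq:V}
0<1-V(u)=\alpha(\alpha+1)\,\E\frac1{u^2+T_{\alpha+2}^2}\le\frac{\alpha(\alpha+1)}{u^2}.
\end{equation}

\begin{lemma}\label{lem:decomp}
Let $0<\alpha<1$ and $\omega_\alpha(u)=\int_0^1(1-v)^{-\alpha}u\sin(uv)\,dv$. Then
\begin{align}
\omega_\alpha(u)&=V(u)-\Gamma(1-\alpha)u^\alpha\cos(u-u_0),\label{eq:omega}\\
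\varphi_\alpha(s)&=\E\,\omega_\alpha(sT_p)
=\E V(sT_p)-C_{p,\alpha}\sin^\alpha\theta\,\cos^p\theta\,\cos(q\theta-u_0).\label{eq:decomp}
\end{align}
\end{lemma}

\begin{proof}
In terms of improper integrals,
\[
u^{-\alpha}\omega_\alpha(u)=\int_0^uy^{-\alpha}\sin(u-y)\,dy
=\int_0^\infty y^{-\alpha}\sin(u-y)\,dy+\int_0^\infty(u+y)^{-\alpha}\sin y\,dy .
\]
Since $\int_0^\infty y^{-\alpha}e^{-iy}\,dy=\Gamma(1-\alpha)e^{-i\pi(1-\alpha)/2}$, the first term on the right is $-\Gamma(1-\alpha)\cos(u-u_0)$.
In the second, write $(u+y)^{-\alpha}$ as a gamma integral, insert a factor $e^{-\varepsilon y}$, apply Fubini's theorem, and let $\varepsilon\downarrow0$.
The result is $\Gamma(1-\alpha)b(u)$, which proves \eqref{eq:omega}.

Next, $\E e^{isT_p}=(1-is)^{-p}$ gives $h_p'(s)=\E[T_p\sin(sT_p)]$, and hence $\varphi_\alpha(s)=\E\,\omega_\alpha(sT_p)$.
To finish, use
\[
\E\bigl[T_p^\alpha e^{isT_p}\bigr]=\frac{\Gamma(q)}{\Gamma(p)}\cos^q\theta\;e^{iq\theta}.\qedhere
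\]
\end{proof}

For a single kernel, only the first oscillation matters.

\begin{lemma}\label{lem:first}
Let $0<\alpha<1$ and $\alpha p\le9$.
If $\varphi_\alpha(s)\ge0$ whenever $q\theta\le u_0$, then $\varphi_\alpha\ge0$ on $(0,\infty)$, and hence $\delta_{n,m}\ge\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\theta_0=u_0/q<\pi/2$.
Since $p\theta_0\ge\frac34\cdot\frac{3\pi}2>3$, we have $\tan^2\theta_0>9/p^2\ge\alpha/p$.
Thus $\sin^\alpha\theta\cos^p\theta$ decreases for $\theta\ge\theta_0$.
The first term on the right of \eqref{eq:decomp} increases, and the last cosine equals $1$ at $\theta_0$.
Therefore $\varphi_\alpha(s)\ge\varphi_\alpha(\tan\theta_0)\ge0$ for $\theta\ge\theta_0$.
Proposition~\ref{prop:criterion} gives the last claim.
\end{proof}

We also record two formulas for $J$.
For a positive integer $a$, the substitution $v\mapsto1-v$ and an integration by parts give
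\begin{equation}\label{eq:Jlog}
\int_0^1\log(1-v)\,2\pi a\sin(2\pi av)\,dv=J(a).
\end{equation}
Differentiate \eqref{eq:omega} with respect to $\alpha$ at $\alpha=0$, with $u=2\pi$.
By \eqref{eq:V} and \eqref{eq:Jlog}, we obtain
\begin{equation}\label{eq:Jg}
J=\gamma+\log(2\pi)+g_0,\qquad g_0=\E\frac1{4\pi^2+T_2^2},
\end{equation}
where $\gamma$ is Euler's constant.
Clearly $g_0\le1/(4\pi^2)$, and Jensen's inequality gives $g_0\ge1/(4\pi^2+6)$. Hence
\begin{equation}\label{eq:numbers}
g_0<0.026,\qquad 2.437<J<2.441,\qquad 8.085<\kappa<8.1 .
\end{equation}

\section{The optimal constant}

\subsection{The explicit inequality}

\begin{proposition}\label{prop:explicit}
If $p\ge3$ and $\alpha=\kappa/(p+8)$, then $\varphi_\alpha\ge0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
We have $\alpha<3/4$ and $\alpha p<9$. Put $u=q\theta$.
By \eqref{eq:easy} and Lemma~\ref{lem:first}, it suffices to treat $\pi/2\le u\le u_0$.

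\emph{Step 1: elimination of $u$.}
By the convexity of $b$ and then the monotonicity of $V$,
\[
\E V(sT_p)=C_{p,\alpha}s^\alpha\,\E b(sT_q)\ge C_{p,\alpha}s^\alpha b(qs)\ge C_{p,\alpha}\theta^\alpha b(u).
\]
We use the elementary bounds $\sin\theta\le\theta e^{-\theta^2/6}$ and $\cos v\le e^{-v^2/2}$ for $|v|\le3\pi/2$.
With these, \eqref{eq:decomp} gives
\[
\frac{\varphi_\alpha(s)}{C_{p,\alpha}\theta^\alpha}\ge b(u)-\exp\Bigl(-\frac{\mu u^2}2-\frac{(u-u_0)^2}2\Bigr),
\qquad \mu=\frac{p+\alpha/3}{q^2}.
\]
The function $\Lambda=-\log b$ is concave.
With $\eta=\Lambda'(2\pi)$, it is therefore enough to prove that
\[
\Lambda(2\pi)+\eta(u-2\pi)\le\frac{\mu u^2}2+\frac{(u-u_0)^2}2\qquad\text{for all real }u.
\]
Minimizing the difference in $u$, we see that this is equivalent to
\begin{equation}\label{eq:target}
\Lambda(2\pi)\le\frac{\eta(\pi\alpha-\eta)}2+\frac{(u_0+\eta)^2}{2(1+1/\mu)}.
\end{equation}

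\emph{Step 2: the right side of \eqref{eq:target}.}
Differentiating the integral for $b$ gives
\[
\eta=\frac{\alpha}{2\pi}\cdot
\frac{\E(4\pi^2+T_{\alpha+1}^2)^{-1}}{\E(4\pi^2+T_\alpha^2)^{-1}}\le\frac\alpha{2\pi}.
\]
The expectation in the denominator is at most $1/(4\pi^2)$.
Jensen's inequality in the numerator then yields
\[
\eta\ge\frac{2\pi\alpha}{4\pi^2+(\alpha+1)(\alpha+2)}\ge0.14\,\alpha .
\]
Consequently
\[
\frac{\eta(\pi\alpha-\eta)}2\ge0.21\,\alpha^2,\qquad u_0+\eta\ge2\pi(1-0.23\,\alpha).
\]
Also,
\[
\frac1\mu=p+\frac{5\alpha}3+\frac{4\alpha^2}{9p+3\alpha}\le p+\frac{16\alpha}9 .
\]
Since $\alpha p=\kappa-8\alpha$, the bounds \eqref{eq:numbers} give
\[
\alpha(1+1/\mu)\le\kappa-7\alpha+\tfrac{16}9\alpha^2\le\kappa\,(1-0.86\,\alpha+0.22\,\alpha^2).
\]
Now use the exact identity
\begin{multline*}
(1-0.23\,\alpha)^2-(1+0.3\,\alpha+0.35\,\alpha^2)(1-0.86\,\alpha+0.22\,\alpha^2)\\
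=\alpha\,(0.1-0.2591\,\alpha+0.235\,\alpha^2-0.077\,\alpha^3).
\end{multline*}
The cubic is decreasing, because its derivative has negative discriminant, and its value at $3/4$ exceeds $0.005$.
Hence the right side of \eqref{eq:target} is at least
\begin{equation}\label{eq:right}
0.21\,\alpha^2+J\alpha(1+0.3\,\alpha+0.35\,\alpha^2)\ge J\alpha+(0.94+0.85\,\alpha)\alpha^2 .
\end{equation}

\emph{Step 3: the left side of \eqref{eq:target}.}
We have
\[
\Lambda(2\pi)=\log\Gamma(1-\alpha)+\alpha\log(2\pi)-\log V(2\pi).
\]
By \eqref{eq:V}, the number $z=1-V(2\pi)$ is at most $\alpha(1+\alpha)g_0$. So
\[
-\log V(2\pi)\le z+z^2\le g_0\alpha+0.03\,\alpha^2 .
\]
Write $\log\Gamma(1-\alpha)=\gamma\alpha+\alpha^2S(\alpha)$, where $S(\alpha)=\sum_{j\ge2}\zeta(j)\alpha^{j-2}/j$.
Then \eqref{eq:Jg} gives
\[
\Lambda(2\pi)\le J\alpha+(S(\alpha)+0.03)\alpha^2 .
\]
The function $S$ is convex on $[0,1)$, and $\Gamma(1/4)<3.63$ gives
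\[
S(0)=\frac{\pi^2}{12}<0.83,\qquad
S(3/4)=\frac{16}9\Bigl(\log\Gamma(1/4)-\frac{3\gamma}4\Bigr)<1.53 .
\]
Thus $S(\alpha)+0.03\le0.94+0.85\,\alpha$ at both ends of $[0,3/4]$, and hence on the whole interval.
Comparison with \eqref{eq:right} proves \eqref{eq:target}.
\end{proof}

\subsection{The convergent expansion and proof of the first theorem}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Propositions~\ref{prop:criterion} and~\ref{prop:explicit} give \eqref{eq:explicit}.

For \eqref{eq:series}, write $\varphi_\alpha(u/p)=F(u,\alpha,1/p)$, where
\[
F(u,\alpha,z)=\int_0^1(1-v)^{-\alpha}\,u\operatorname{Im}\exp\Bigl(-\frac{1+z}{z}\log(1-izuv)\Bigr)dv .
\]
The singularity at $z=0$ is removable, so $F$ is real analytic near $[2,3\pi]\times\{0\}\times\{0\}$.
On $[2,3\pi]$, the function $F(u,0,0)=1-\cos u$ attains its minimum only at $u=2\pi$, and this minimum is nondegenerate.
By the implicit function theorem,
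\[
F_*(\alpha,z)=\min_{2\le u\le3\pi}F(u,\alpha,z)
\]
is analytic near the origin, and its gradient there is that of $F(2\pi,\cdot,\cdot)$.
By \eqref{eq:Jlog} and the expansion $F(u,0,z)=1-\operatorname{Re}\exp(iu-zu^2/2+O(z^2))$, we get
\[
F_*(\alpha,z)=-J\alpha+2\pi^2z+O(\alpha^2+z^2).
\]
Hence the equation $F_*(\mathcal A(z),z)=0$ defines an analytic function $\mathcal A(z)=\kappa z+O(z^2)$.

Let $p$ be large and $\alpha=\mathcal A(1/p)$, so that $0<\alpha p\le9$.
By \eqref{eq:easy} and the choice of $\alpha$, we have $\varphi_\alpha(s)\ge0$ for $ps\le3\pi$.
Since $p\tan(u_0/q)\to2\pi$, Lemma~\ref{lem:first} applies and gives $\delta_{n,m}\ge\mathcal A(1/p)$.

Now let $n$ be large and $\alpha=\mathcal A(1/p)+10\cdot4^{-n}$, so that $\alpha\le1/2$.
Near the origin, $\partial_\alpha F_*<-2$.
So there is an $s$ with $ps\le3\pi$ and $\varphi_\alpha(s)\le-20\cdot4^{-n}$.
By \eqref{eq:easy},
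\[
P_\alpha(s)\le-20\cdot4^{-n}+6\pi\sum_{k\ge2}k^{-2n-1}\le(6\pi-20)\,4^{-n}<0 .
\]
Proposition~\ref{prop:criterion} gives $\delta_{n,m}<\alpha$.
\end{proof}

\section{The uniform asymptotic formula}

In this section $n\ge1$, and no implied constant depends on $n$.

\subsection{Elementary properties of the minimum}

If $a$ is an integer and $k\nmid a$, then $|\sin(\pi a/k)|\ge2/k$. Therefore
\begin{equation}\label{eq:nondivisor}
G_n(a)\ge8k^{-2n-2}\qquad(k\nmid a).
\end{equation}
In the other direction, $G_n(M(y))\le2\sum_{k>y}k^{-2n}\le2y^{1-2n}$ for every integer $y\ge1$, so
\begin{equation}\label{eq:lcm}
\Delta_{n,m}\ll\frac{M(y)^2/p+y^{1-2n}}{y}.
\end{equation}
The choice $y=\lfloor\frac14\log p\rfloor$ shows that, for large $p$,
\begin{equation}\label{eq:apriori}
\Delta_{n,m}\ll(\log p)^{-2},\qquad\text{and every minimizer in \eqref{eq:Delta} satisfies }a\le p .
\end{equation}

\begin{lemma}\label{lem:round}
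If $a\in\mathbb Z$ and $|\xi-a|\le1/2$, then
\[
G_n(\xi)\ge\Bigl(1-\frac\pi2|\xi-a|\Bigr)^2G_n(a)\ge\frac{G_n(a)}{22}.
\]
\end{lemma}

\begin{proof}
For $k\nmid a$,
\[
\Bigl|\sin\frac{\pi\xi}k\Bigr|\ge\Bigl|\sin\frac{\pi a}k\Bigr|-\frac{\pi|\xi-a|}k
\ge\Bigl(1-\frac\pi2|\xi-a|\Bigr)\Bigl|\sin\frac{\pi a}k\Bigr|.
\]
For $k\mid a$ the last expression is zero. Square and sum with weights $2k^{-2n}$.
\end{proof}

\subsection{Linearization in the fractional order}

Write
\begin{equation}\label{eq:PW}
P_\alpha=H-\alpha W,\qquad W(s)=\sum_{k=1}^\infty k^{-2n}w(s/k),\qquad w=\frac{h_p-\varphi_\alpha}{\alpha},
\end{equation}
and put $\ell(s)=\max\{0,\log(p\min\{s,1\})\}$.

\begin{lemma}\label{lem:linear}
Suppose that $p\to\infty$ and $0<\alpha\ll(\log p)^{-2}$. Then, uniformly for $s>0$,
\[
W(s)=\ell(s)\bigl(\zeta(2n)-H(s)\bigr)+O(1).
\]
\end{lemma}

\begin{proof}
We have $0\le\ell(s)-\ell(s/k)\le\log k$ and $|1-h_p|\le1$.
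It therefore suffices to prove that $w(s)=\ell(s)(1-h_p(s))+O(1)$.
By \eqref{eq:phi},
\begin{equation}\label{eq:w}
w(s)=-\int_0^1\frac{(1-v)^{-\alpha}-1}{\alpha}\,s\,h_p'(sv)\,dv .
\end{equation}
For $\alpha\le1/2$, the quotient is at most $(1-v)^{-1/2}|\log(1-v)|$.
Hence $w(s)=O(ps)$, which settles the range $ps\le1$.

Let $ps\ge1$. By \eqref{eq:V},
\[
0\le1-\E V(sT_p)\le\frac{\alpha(\alpha+1)}{(p-1)(p-2)s^2}\ll\alpha .
\]
The term subtracted in \eqref{eq:decomp} is $\operatorname{Re}[(1-is)^{-p}Y]$, where
\[
Y=C_{p,\alpha}\sin^\alpha\theta\;e^{i\alpha(\theta+\pi/2)}.
\]
Here $\log C_{p,\alpha}=\alpha\log p+O(\alpha)$, and $\sin\theta$ is comparable to $\min\{s,1\}$.
Since $\alpha\ell(s)^2\ll1$,
\[
Y=\exp\bigl(\alpha\ell(s)+O(\alpha)\bigr)=1+\alpha\ell(s)+O(\alpha).
\]
Thus $\varphi_\alpha(s)=h_p(s)-\alpha\ell(s)(1-h_p(s))+O(\alpha)$, as required.
\end{proof}

The next lemma describes all points at which $P_\alpha$ could be negative.

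\begin{lemma}\label{lem:near}
Consider a sequence of parameters $(n,m,\alpha,s)$ with $p\to\infty$, $0<\alpha\ll(\log p)^{-2}$ and $ps\ge2$.
Put $\xi=ps/(2\pi)$, and let $a$ be an integer nearest to $\xi$.
If $H(s)\to0$ or $N(\xi)\to0$, then $\xi-a\to0$, eventually $a\ge1$, and
\[
H(s)\sim N(\xi),\qquad W(s)\sim\zeta(2n)J(a).
\]
\end{lemma}

\begin{proof}
Since $H(s)\ge1-(1+s^2)^{-p/2}$ and $N(\xi)\ge ps^2/2$, either hypothesis gives $ps^2\to0$.
With $\varrho_k=(1+s^2/k^2)^{-p/2}$ and $\vartheta_k=\frac p2\arctan(s/k)$, we have
\[
h_p(s/k)=(1-\varrho_k)+2\varrho_k\sin^2\vartheta_k .
\]
Uniformly in $k$,
\[
1-\varrho_k\sim\frac{ps^2}{2k^2}=\frac{2\pi^2\xi^2}{pk^2},\qquad
\vartheta_k=\frac{\pi\xi}k+O(ps^3).
\]
Minkowski's inequality gives
\[
\Bigl(2\sum_kk^{-2n}\sin^2\vartheta_k\Bigr)^{1/2}=G_n(\xi)^{1/2}+O(ps^3),
\]
and $ps^3=o(N(\xi)^{1/2})$.
It follows that $H(s)\sim N(\xi)$, so both tend to zero.
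The term $k=1$ of $G_n(\xi)$ now shows that $\xi-a\to0$.
Since $\xi\ge1/\pi$, eventually $a\ge1$.

For the assertion about $W$, we may pass to a subsequence on which $a\to\infty$ or $a$ is constant.
If $a\to\infty$, then $\ell(s)=\log(2\pi\xi)\sim J(a)\to\infty$, and Lemma~\ref{lem:linear} applies.
If $a$ is constant, then $G_n(a)\to0$ by Lemma~\ref{lem:round}, so $n\to\infty$ by \eqref{eq:nondivisor}.
As $w(s/k)=O(ps)=O(1)$, we get $W(s)=w(s)+o(1)$.
Finally, $s\,h_p'(sv)\to2\pi a\sin(2\pi av)$ boundedly.
Dominated convergence in \eqref{eq:w}, together with \eqref{eq:Jlog}, gives $w(s)\to J(a)$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Fix $0<\varepsilon<1$ and any sequence of pairs $(n,m)$ with $n\ge1$ and $p\to\infty$.
By \eqref{eq:apriori}, Lemmas~\ref{lem:linear} and~\ref{lem:near} apply to both values $\alpha=(1\pm\varepsilon)\Delta_{n,m}$.

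First take $\alpha=(1+\varepsilon)\Delta_{n,m}$.
Let $a$ be a minimizer in \eqref{eq:Delta}, and put $s=2\pi a/p$.
By \eqref{eq:apriori}, $N(a)=\zeta(2n)J(a)\Delta_{n,m}\ll1/\log p$.
Lemma~\ref{lem:near} shows that $W(s)$ is eventually positive and that $H(s)/W(s)\sim\Delta_{n,m}$.
By \eqref{eq:PW}, eventually $P_\alpha(s)<0$, and so $\delta_{n,m}<\alpha$.

Next take $\alpha=(1-\varepsilon)\Delta_{n,m}$, and suppose that $\delta_{n,m}<\alpha$ along a subsequence.
Choose $s$ with $P_\alpha(s)<0$.
Then $ps>2$ by \eqref{eq:easy}, and Lemma~\ref{lem:linear} gives
\[
0<H(s)<\alpha W(s)\ll\alpha\log p\longrightarrow0 .
\]
With $\xi$ and $a$ as in Lemma~\ref{lem:near}, that lemma and Lemma~\ref{lem:round} give
\[
\alpha>\frac{H(s)}{W(s)}=(1+o(1))\frac{N(\xi)}{\zeta(2n)J(a)}
\ge(1-o(1))\frac{N(a)}{\zeta(2n)J(a)}\ge(1-o(1))\Delta_{n,m}.
\]
This contradicts the choice of $\alpha$.
\end{proof}

\section{Derivatives of high order}

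In the first two subsections, $n\ge1$ is fixed, $G=G_n$, and implied constants may depend on $n$.

\subsection{A descent for the arithmetic series}

\begin{proposition}\label{prop:Glower}
For all large integers $a$,
\[
\frac{G(a)}{\log a}\gg\bigl(\log a\,\log_2a\,\log_3a\,(\log_4a)^2\bigr)^{-2n}.
\]
\end{proposition}

\begin{proof}
For $Y\ge1$, define
\[
\Phi(Y)=\inf\bigl\{\max\{G(a),G(a')\}:a,a'\in\mathbb Z,\ 1\le\gcd(a,a')\le Y\bigr\}.
\]
Taking $a'=a$ shows that $G(a)\ge\Phi(a)$.
Let $Y$ be large.
Since $M(2\log Y)>Y$, every positive integer up to $Y$ has a nondivisor $k\le2\log Y$.
Applying this to the greatest common divisor and using \eqref{eq:nondivisor}, we get
\begin{equation}\label{eq:base}
\Phi(Y)\gg(\log Y)^{-2n-2}.
\end{equation}
We claim that, with $K=4\log Y$,
\begin{equation}\label{eq:descent}
\Phi(Y)\gg\frac{K^{1-2n}}{\log K}\,\Phi(K).
\end{equation}

Let $1\le\gcd(a,a')\le Y$.
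The interval $(K,2K]$ contains $(1+o(1))K/\log K$ primes, and at most $K/(4\log K)$ of them divide $\gcd(a,a')$.
After exchanging $a$ and $a'$ if necessary, there is a set $\mathcal R$ of at least $K/(4\log K)$ primes in $(K,2K]$ that do not divide $a$.
If $G(a)\ge\Phi(K)$, this pair already satisfies the claimed bound.
So assume that $G(a)<\Phi(K)$.

For $r\in\mathcal R$, let $c$ be an integer nearest to $a/r$.
Then $0<|a-cr|\le K$, and hence $1\le\gcd(a,c)\le K$.
The definition of $\Phi$ forces $G(c)\ge\Phi(K)$.
Lemma~\ref{lem:round} then gives $G(a/r)\ge\Phi(K)/22$.
The terms of index $j>K$ in $G(a/r)$ contribute $O(K^{1-2n})$, which is $o(\Phi(K))$ by \eqref{eq:base}.
Thus
\[
\sum_{j\le K}j^{-2n}\Bigl(1-\cos\frac{2\pi a}{rj}\Bigr)\ge\frac{\Phi(K)}{44}\qquad(r\in\mathcal R).
\]
The products $rj$ with $r\in\mathcal R$ and $j\le K$ are distinct.
Keeping only these indices in $G(a)$, we obtain
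\[
G(a)\ge\frac{K}{4\log K}\,(2K)^{-2n}\,\frac{\Phi(K)}{44}.
\]
This proves \eqref{eq:descent}.

In terms of $\Phi_*(Y)=\Phi(Y)/\log Y$, the claim reads $\Phi_*(Y)\gg(\log Y)^{-2n}\Phi_*(4\log Y)$.
Four applications, followed by \eqref{eq:base}, give
\[
\Phi_*(Y)\gg(\log Y\,\log_2Y\,\log_3Y\,\log_4Y)^{-2n}(\log_5Y)^{-2n-3}.
\]
This implies the proposition.
\end{proof}

\subsection{Small values of the arithmetic series}

\begin{proposition}\label{prop:Gupper}
For every large $p$, there is an integer $a$ with $p^{1/10}<a<p^{1/3}$ and
\[
\frac{G(a)}{\log p}\ll\biggl(\frac{\log p\,\log_2p}{(\log_4p)^2}\biggr)^{-2n}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a subadditive functional.}
Consider functions of the form
\[
U(\xi)=\sum_{\nu\in\mathbb Q}e_\nu(1-\cos2\pi\nu\xi),\qquad e_\nu\ge0,\quad\sum_\nu e_\nu<\infty .
\]
Expanding the exponential shows that
\begin{equation}\label{eq:posdef}
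e^{-U(\xi)}=\sum_{\nu\in\mathbb Q}c_\nu e^{2\pi i\nu\xi},\qquad
c_\nu\ge0,\quad\sum_\nu c_\nu=1,\quad c_0\ge\exp\Bigl(-\sum_\nu e_\nu\Bigr).
\end{equation}
Put $I(U)=-\log c_0$, so that $I(U)\le\sum e_\nu$.
The number $c_0$ is the mean value of $e^{-U}$ over $\mathbb R$.
Hence $I$ respects pointwise inequalities, is continuous under uniform convergence, and is unchanged by rational dilations of $\xi$.
Multiplying two series of the form \eqref{eq:posdef} gives
\[
I(U_1+U_2)\le I(U_1)+I(U_2).
\]
By continuity, this extends to uniformly convergent infinite sums.

For a positive integer $Q$, let $G^{(Q)}$ be the part of the series $G$ with $k\mid Q$.
It has period $Q$, and $G^{(Q)}(\xi)\le2\pi^2\zeta(4)\xi^2\le22\xi^2$.
Restricting the mean over a period to $0\le\xi\le\lambda^{-n}$ gives
\begin{equation}\label{eq:periodic}
I(\lambda^{2n}G^{(Q)})\le\log Q+n\log\lambda+22\qquad(\lambda\ge1).
\end{equation}

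\emph{Step 2: a recursion.}
Let $\Psi(\lambda)=I(\lambda^{2n}G)$, a nondecreasing function of $\lambda>0$.
Treating each term of $G$ separately, and using \eqref{eq:periodic} with $Q=1$ after a dilation, we get
\begin{equation}\label{eq:Psi0}
\Psi(\lambda)\le\sum_{k\le\lambda}\Bigl(n\log\frac\lambda k+22\Bigr)+\sum_{k>\lambda}\Bigl(\frac\lambda k\Bigr)^{2n}
\ll\min\{\lambda,\lambda^2\}.
\end{equation}
Now let $\lambda$ be large and $y=\lambda/\log\lambda$.
Every positive integer either divides $M(y)$ or is a multiple of a prime power $r>y$.
Summing over these prime powers, we have
\[
G(\xi)\le G^{(M(y))}(\xi)+\sum_{r>y}r^{-2n}G(\xi/r).
\]
By Step~1, it follows that $\Psi(\lambda)\le O(y)+\sum_{r>y}\Psi(\lambda/r)$.
For $j\ge0$, the interval $(2^jy,2^{j+1}y]$ contains $O(2^jy/\log\lambda)$ prime powers. Therefore
\begin{equation}\label{eq:Psirec}
\Psi(\lambda)\ll\frac\lambda{\log\lambda}\Bigl(1+\sum_{j\ge0}\frac{\Psi(t_j)}{t_j}\Bigr),
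\qquad t_j=2^{-j}\log\lambda .
\end{equation}
By \eqref{eq:Psi0}, the $t_j$ below any fixed constant contribute $O(1)$ in total to the sum.
There are $O(\log_2\lambda)$ other terms, each bounded.
Thus $\Psi(\lambda)\ll\lambda\log_2\lambda/\log\lambda$.

Insert this improved bound into \eqref{eq:Psirec}.
The sum is now at most a constant times $1+\sum_{i\le2\log_2\lambda}i^{-1}\log(i+1)$, and so
\begin{equation}\label{eq:Psi}
\Psi(\lambda)\ll\frac{\lambda(\log_3\lambda)^2}{\log\lambda}.
\end{equation}

\emph{Step 3: choice of the integer.}
Take $\lambda=c\log p\,\log_2p/(\log_4p)^2$ with a small constant $c>0$.
Then \eqref{eq:Psi} gives $\Psi(\lambda)\le\frac1{10}\log p$.
Put $X=\lfloor p^{1/3}\rfloor$.
By \eqref{eq:posdef} with $U=\lambda^{2n}G$, and Fej\'er's identity,
\[
\sum_{|a|<X}\Bigl(1-\frac{|a|}X\Bigr)e^{-\lambda^{2n}G(a)}
=\sum_\nu\frac{c_\nu}X\biggl|\sum_{j=1}^Xe^{2\pi i\nu j}\biggr|^2\ge Xc_0\ge Xp^{-1/10}.
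\]
The weights on the left sum to $X$.
The terms with $|a|\le p^{1/10}$ contribute at most $3p^{1/10}=o(Xp^{-1/10})$.
Since $G$ is even, some integer $a$ with $p^{1/10}<a<X$ satisfies $e^{-\lambda^{2n}G(a)}\ge\frac12p^{-1/10}$.
For this integer, $G(a)\le\lambda^{-2n}\log p$.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Monotonicity in $m$ is part of Proposition~\ref{prop:criterion}.

Fix $n\ge1$, so that $p\sim m$.
By Theorem~\ref{thm:uniform}, it suffices to prove \eqref{eq:fixed} with $\Delta_{n,m}$ in place of $\delta_{n,m}$.
The integer in Proposition~\ref{prop:Gupper} satisfies $J(a)\gg\log p$ and $a^2/p<p^{-1/3}$.
Using it in \eqref{eq:Delta} gives the left inequality.
For the right inequality, a minimizer satisfies $a\le p$ by \eqref{eq:apriori}, and $\Delta_{n,m}\gg G_n(a)/J(a)$.
Proposition~\ref{prop:Glower} applies when $a$ is large.
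For the finitely many remaining $a$, the quotient $G_n(a)/J(a)$ is a positive constant.

Now let $n=0$ and $\alpha=1/5$.
Since $|\omega_\alpha(u)|\le u^2/(1-\alpha)$, Lemma~\ref{lem:decomp} gives
\[
P_\alpha(s)=\E\,\Omega(sT_p),\qquad\Omega(u)=\sum_{k=1}^\infty\omega_\alpha(u/k).
\]
We show that $\Omega\ge0$.
For $0<u\le\pi$, we have $\omega_\alpha(u)\ge1-\cos u\ge2u^2/\pi^2$, and so $\Omega(u)\ge0$.
For $u>\pi$, the same bound shows that the terms with $k\ge u/\pi$ contribute at least
\[
\frac{2u^2}{\pi^2\lceil u/\pi\rceil}\ge\frac u\pi .
\]
By \eqref{eq:omega}, the other terms contribute at least
\[
-\int_0^{u/\pi}\Bigl(\Gamma(1-\alpha)\Bigl(\frac ut\Bigr)^\alpha-V(\pi)\Bigr)dt
=-\frac u\pi\Bigl(\frac{\Gamma(1-\alpha)\pi^\alpha}{1-\alpha}-V(\pi)\Bigr),
\]
because the integrand is positive and decreasing.
We have $\Gamma(4/5)<1.2$ and $\pi^{1/5}<1.26$, while $V(\pi)>0.97$ by \eqref{eq:V}.
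So the last bracket is less than $1$.
Hence $\Omega\ge0$ and $\delta_{0,m}\ge1/5$.

Finally, suppose that $\delta_{0,m}\ge1$ for all large $m$.
Then $H'\ge0$ by Proposition~\ref{prop:criterion}, and dominated convergence gives
\[
0\le\lim_{m\to\infty}\frac1pH'\Bigl(\frac up\Bigr)=\sum_{k=1}^\infty\frac1k\sin\frac uk\qquad(u>0).
\]
The last series is the Hardy--Littlewood function, which is not bounded below on $(0,\infty)$ by \cite{ABK}.
This contradiction and monotonicity in $m$ show that the limit is less than $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
Along a subsequence with $n$ constant, Theorem~\ref{thm:fixed} gives (c) and shows that both conditions in (a) fail.
The hypothesis of (b) excludes such a subsequence.
We may therefore assume that $n\to\infty$.
Theorem~\ref{thm:uniform} then becomes
\begin{equation}\label{eq:min}
p\,\delta_{n,m}\sim\min_{a\ge1}\Bigl(\kappa_a+\frac{p\,G_n(a)}{J(a)}\Bigr),\qquad\kappa_a=\frac{2\pi^2a^2}{J(a)}.
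\end{equation}
The integrals of $(1-\cos u)/u$ over successive periods decrease, so $J(a)/a$ decreases.
Hence $\kappa_a$ increases, and $\kappa_a\ge\kappa a$.

For (a), the terms with $a\ge2$ in \eqref{eq:min} are at least $2\kappa$.
The term with $a=1$ is $\kappa+pG_n(1)/J$, and $G_n(1)\sim2\cdot4^{-n}$.

For (b), put $Q=M(\tau)$.
Then $pG_n(Q)\le2p\sum_{k>\tau}k^{-2n}\to0$, so the term with $a=Q$ tends to $\kappa_Q$.
The terms with $a>Q$ are at least $\kappa_Q$.
For each $a<Q$, some prime power $k\le\tau$ does not divide $a$, and $k<\tau$ by hypothesis.
Thus $pG_n(a)\to\infty$ by \eqref{eq:nondivisor}.

For (c), formula \eqref{eq:min} gives $\delta_{n,m}\gg1/p$.
A minimizer $a\le p$ has a nondivisor $k\le2\log p$, so \eqref{eq:nondivisor} also gives $\delta_{n,m}\gg(2\log p)^{-2n-3}$.
In the other direction, fix a small $\varepsilon>0$ and take $y=\lfloor\varepsilon\log p\rfloor$ in \eqref{eq:lcm}.
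This gives $\delta_{n,m}\ll p^{3\varepsilon-1}+y^{1-2n}$.
Take logarithms and let $\varepsilon\downarrow0$.
\end{proof}

\section{Scope of the results and open questions}

Theorems~\ref{thm:explicit}--\ref{thm:fixed} answer the three asymptotic questions of \cite[Section~6]{Kr}.
The limit for fixed $m$ is $\kappa$, the relation $\delta_{n,m}\sim\kappa/p$ holds precisely in the range $p=o(4^n)$, and for fixed $n\ge1$ the excess decreases to zero at a logarithmic rate.

Theorem~\ref{thm:uniform} is an asymptotic equality in every regime.
For fixed $n$, however, our evaluation of the minimum \eqref{eq:Delta} is not complete: the two sides of \eqref{eq:fixed} differ by a factor $(\log_3m)^{1+o(1)}$.
Removing this factor is a purely arithmetic problem about the series $G_n$.

We do not obtain a closed form for an individual degree such as $\dcm(R_2)$, or for $\lim_{m\to\infty}\delta_{0,m}$.
The numerator $\kappa$ in \eqref{eq:explicit} is optimal, but the shift $8$ in the denominator is not claimed to be.

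\end{document}
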